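\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\phis}{\varphi_{\mathrm{sing}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Large deviations for orthogonal polynomials]{Large deviations for the field of orthogonal polynomials of circular ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
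Let $\Phi_0,\dots,\Phi_n$ be the monic orthogonal polynomials of the spectral measure of the circular Jacobi ensemble of order $n$. We prove a large deviation principle at speed $\beta n^2/2$ for $n^{-1}\log\Phi_{\fl{nt}}(z)$, jointly in all $t\in[0,1]$ and all $|z|\ge1$, as soon as $n\beta\to\infty$. The rate function is affine on an explicit convex set. At $z=1$, this extends a theorem of Najnudel, Nikeghbali and Rouault to the whole time interval and the whole range of parameters. We also prove their conjecture relating the deviations of the characteristic polynomial to those of the empirical spectral distribution.
\end{abstract}

\maketitle

\section{Introduction}

This paper describes how the orthogonal polynomials of a circular ensemble behave on events of probability $e^{-c\beta n^2}$. The last of them is the characteristic polynomial. Their values at the single point $z=1$ are products of independent variables, and Najnudel, Nikeghbali and Rouault \cite{NNR} used this fact to obtain a functional large deviation principle (LDP). We consider all points at once, together with the spectrum.

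We first recall the model. Let $\TT$ be the unit circle, $\DD$ the open unit disc, $\beta>0$, $\beta'=\beta/2$ and $\Re\delta>-1/2$. In the circular Jacobi ensemble, the points $x_1,\dots,x_n\in\TT$ have a density proportional to
\[
\prod_{j<k}|x_j-x_k|^\beta\prod_j(1-x_j)^{\bar\delta}(1-\bar x_j)^{\delta}.
\]
The spectral measure gives them independent Dirichlet weights of parameter $\beta'$. Its monic orthogonal polynomials satisfy the Szeg\H{o} recursion
\[
\Phi_0=1,\qquad \Phi_{k+1}=z\Phi_k-\bar\alpha_k\Phi_k^*,\qquad \Phi_k^*(z)=z^k\overline{\Phi_k(1/\bar z)},
\]
and $\Phi_n(z)=\prod_j(z-x_j)$. For $k<n$, the zeros of $\Phi_k$ lie in $\DD$ and $\|\Phi_k\|^2=\prod_{j<k}(1-|\alpha_j|^2)$; see \cite{Simon}. We call $(\alpha_0,\dots,\alpha_{n-1})\in\DD^{n-1}\times\TT$ a \emph{configuration}. For $|z|\ge1$, put
\[
L_k(z)=\sum_{\Phi_k(w)=0}\log(1-w/z),\qquad B_k(z)=\frac{\Phi_k^*(z)}{z\Phi_k(z)}\quad(k<n),
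\]
with the principal logarithm, $\log0=-\infty$ and $\arg0=0$. Then $B_0=1/z$ and $|B_k|\le1/|z|$, with equality on $\TT$. The recursion reads
\begin{equation}\label{rec}
L_{k+1}-L_k=\log(1-\bar\alpha_kB_k),\qquad B_{k+1}=\frac1z\,\frac{B_k-\alpha_k}{1-\bar\alpha_kB_k}.
\end{equation}
The branches agree because both sides of the first identity vanish at infinity. The numbers $\gamma_k=\bar\alpha_kB_k(1)$ are the deformed Verblunsky coefficients of \cite{BNR}.

For $\delta=0$, Killip and Nenciu \cite{KN} showed that the $\alpha_j$ are independent, that $\alpha_{n-1}$ is uniform on $\TT$, and that for $j\le n-2$ the density of $\alpha_j$ is
\begin{equation}\label{KN}
\frac{r_j}{\pi}(1-|\alpha|^2)^{r_j-1},\qquad r_j=\beta'(n-1-j).
\end{equation}
We denote this law by $\PP_n^0$. Write
\[
\langle\zeta,\xi+\ii\eta\rangle=2(\Re\zeta)\xi+2(\Im\zeta)\eta,
\]
with $0\cdot\infty=0$. The law for general $\delta$ has a density proportional to $\exp\langle\delta,L_n(1)\rangle$ with respect to $\PP_n^0$.

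Both parameters may depend on $n$. Our standing assumption is
\begin{equation}\label{hyp}
n\beta_n\to\infty,\qquad \inf_n\Re\delta_n>-\frac12,\qquad \frac{\delta_n}{\beta_n'n}\to\dd\in\mathbb C .
\end{equation}
It forces $\Re\dd\ge0$. Every LDP below has speed $v_n=\beta_n'n^2$.

Theorem 3.1 of \cite{NNR} is an LDP for $(n^{-1}L_{\fl{nt}}(1))_{t\le T}$, with $\beta$ fixed, in two cases:

$\bullet$ $\delta=0$ and $T<1$;

$\bullet$ $\delta=\beta'\dd n$ with $\Re\dd>0$, and $T\le1$.

\noindent It leaves out fixed $\delta\ne0$, imaginary $\dd$, and the terminal time of the circular $\beta$-ensemble itself. Section 4 of \cite{NNR} conjectures that the rate function of $n^{-1}L_n(1)$ is the contraction of the rate function of the empirical spectral distribution, although the logarithm is discontinuous. This is proved there for real $\dd$ and real values in $[0,\log2)$.

Other results concern the terminal time. For $\beta=2$ and $\delta=0$, Hughes, Keating and O'Connell \cite{HKO} treated the real and imaginary parts of $L_n(1)$ separately. Sharp tail estimates for the real part, for all $\beta$, are due to Dal Borgo, Hovhannisyan and Rouault \cite{DHR} and to M\'eliot and Nikeghbali \cite{MN}. Joint moments of fixed order at several points are obtained in \cite{CMNN}. The LDP for the empirical spectral distribution is in \cite{HP,BNR}, and \cite{DLR,GZ} cover Gibbs measures with $n\beta\to\infty$. We know of no earlier functional LDP at this speed involving two points of the circle, or the zeros at intermediate degrees.

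In Section 2 we prove the LDP for the whole field under \eqref{hyp} (Theorem \ref{main}). We deduce the LDP at $z=1$ for every $T\le1$, with an explicit two-dimensional marginal. The proof rests on a deterministic characterization of the growth rates that orthogonal polynomials can have, established in Section 3. Section 4 gives the rate functions for the flow of zero distributions and for a fixed degree, and proves the conjecture in full (Theorem \ref{conj}). Section 5 is an appendix on logarithmic potentials. We do not treat the values of $\Phi_k$ inside the disc for $k<n$: its zeros are seen only through their balayage on $\TT$.

For a finite positive measure $\sigma$ on $\TT$, we use throughout the notation
\begin{gather*}
\ell^\sigma(z)=\int\log(1-x/z)\,d\sigma(x)\quad(|z|\ge1),\qquad U^\sigma(z)=-\Re\,\ell^\sigma(z)\quad(z\in\TT),\\
V(\sigma)=\Im\,\ell^\sigma(1),\qquad M(\sigma)=\sup_\TT U^\sigma,\qquad \cE(\sigma)=\int U^\sigma d\sigma .
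\end{gather*}
For $w\in\DD$, $\omega_w$ is the harmonic measure of $\DD$ at $w$, and for $w\in\TT$ it is the Dirac mass at $w$. Thus $\omega_0$ is the Haar measure and $\ell^{\omega_w}(z)=\log(1-w/z)$. Finally, with $g(x)=x\log x$, $0<T\le1$ and $2\Re\zeta\ge T-1$, we set
\[
\Lambda_T(\zeta)=\int_{1-T}^1\big[g(x+2\Re\zeta)+g(x)-2\Re\,g(x+\zeta)\big]\,dx .
\]

\section{Large deviations}

\subsection{Notation and main statements}

We follow the terminology of \cite{DZ}. Let $X_n=(\nu_n,\varphi_n,A_n)$, where
\begin{gather*}
\nu_n(t)=\frac1n\sum_{\Phi_{\fl{nt}}(w)=0}\omega_w,\qquad
\varphi_n(t,z)=\frac1n\log|\Phi_{\fl{nt}}(z)|\qquad(t\in[0,1],\ z\in\TT),\\
A_n(t)=-\frac1n\log\|\Phi_{\fl{nt}}\|^2\qquad(t\in[0,1)).
\end{gather*}
The measure $\nu_n(1)$ is the empirical spectral distribution. Moreover $n^{-1}L_{\fl{nt}}=\ell^{\nu_n(t)}$, so $X_n$ records the complex logarithm on all of $\{|z|\ge1\}$.

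Let $\cM$ be the set of positive measures on $\TT$ of mass at most $1$, with the weak topology. Then $X_n$ is a continuous function of the configuration, with values in
\[
\cX=\cM^{[0,1]}\times[-\infty,\log2]^{[0,1]\times\TT}\times[0,\infty]^{[0,1)}.
\]
All spaces of functions carry the topology of pointwise convergence. In particular $\cX$ is a compact Hausdorff space.

We say that $x=(\nu,\varphi,A)\in\cX$ is \emph{admissible} if it vanishes at $t=0$, if $\varphi$ and $A$ are finite for $t<1$, and if the following holds for all $0\le s<t\le1$. The increment $\sigma=\nu(t)-\nu(s)$ is a positive measure of mass $t-s$, and for every $z\in\TT$,
\begin{align}
\varphi(t,z)-\varphi(s,z)&\le-U^\sigma(z),\label{up}\\
\varphi(t,z)-\varphi(s,z)&\ge U^\sigma(z)-\big(A(t)-A(s)\big)\qquad\text{if }t<1.\label{low}
\end{align}
These two inequalities imply
\begin{equation}\label{AM}
A(t)-A(s)\ge2M(\sigma)\ge0\qquad(s<t<1).
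\end{equation}
Hence $\nu(t)$ has no atom for $t<1$. Neither has $\nu(1)$, since $\nu(1)-\nu(t)$ has mass $1-t$. Set
\[
\cI_0(x)=\int_0^1A(t)\,dt\quad\text{if $x$ is admissible},\qquad\cI_0(x)=+\infty\quad\text{otherwise},
\]
and $w_T(x)=\varphi(T,1)+\ii V(\nu(T))$. Note that $w_T(X_n)=n^{-1}L_{\fl{nT}}(1)$.

\begin{thm}\label{main}
Under \eqref{hyp}, the sequence $(X_n)$ satisfies the LDP in $\cX$ with speed $v_n$ and good rate function
\[
\cI_\dd(x)=\cI_0(x)-\langle\dd,w_1(x)\rangle+\Lambda_1(\dd).
\]
\end{thm}

We now specialize to $z=1$. As in \cite{NNR}, let
\[
H(\xi,\eta)=-\xi-\log(2\cos\eta-e^\xi)
\]
if $|\eta|<\pi/2$ and $e^\xi<2\cos\eta$, and $H=+\infty$ otherwise. This function is convex and lower semicontinuous on $\RR^2$, and
\begin{equation}\label{Hg}
H(\xi,\eta)=-\log(1-|\gamma|^2)\qquad\text{when }\gamma\in\DD,\ \log(1-\gamma)=\xi+\ii\eta .
\end{equation}
Consider paths $\varphi,\psi$ on $[0,T]$, starting from $0$, such that $\psi$ is absolutely continuous, $\varphi(t)$ is finite for $t<1$, and $\varphi(t)-t\log2$ is nonincreasing. The singular part $\phis(t)=\varphi(t)-\int_0^t\varphi'$ is then nonincreasing on $[0,T]\cap[0,1)$. Put
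\begin{equation}\label{H0}
\cH_0(T,\varphi,\psi)=\int_0^T(1-t)H(\varphi',\psi')\,dt-\int_0^T\phis(t)\,dt-(1-T)\phis(T),
\end{equation}
where the last term is omitted if $T=1$. For all other paths, put $\cH_0=+\infty$. The two singular terms add up to $\int(1-t)\,d(-\phis)$, so this is the functional of \cite{NNR}.

\begin{thm}\label{one}
Assume \eqref{hyp} and let $0<T\le1$. The real and imaginary parts of $(n^{-1}L_{\fl{nt}}(1))_{t\le T}$ satisfy the LDP in $([-\infty,\log2]\times[-\pi/2,\pi/2])^{[0,T]}$ with good rate function
\[
\cH_\dd(T,\varphi,\psi)=\cH_0(T,\varphi,\psi)-\langle\dd,\varphi(T)+\ii\psi(T)\rangle+\Lambda_T(\dd).
\]
\end{thm}

\begin{thm}\label{marg}
Assume \eqref{hyp} and let $0<T\le1$. The real and imaginary parts of $n^{-1}L_{\fl{nT}}(1)$ satisfy the LDP in $[-\infty,\log2]\times[-\pi/2,\pi/2]$ with good rate function
\[
h_\dd(T,\xi,\eta)=\inf\{\cH_\dd(T,\varphi,\psi):\varphi(T)=\xi,\ \psi(T)=\eta\}.
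\]
For all $(\xi,\eta)\in\RR^2$,
\[
h_\dd(T,\xi,\eta)=\sup_{2\Re\zeta\ge T-1}\big\{\langle\zeta-\dd,\xi+\ii\eta\rangle-\Lambda_T(\zeta)\big\}+\Lambda_T(\dd).
\]
\end{thm}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}

We use two deterministic propositions, proved in Section 3. The first says that only admissible points can be approached.

\begin{prop}\label{closed}
Let $x=(\nu,\varphi,A)\in\cX$ with $A(t)<\infty$ for all $t<1$. If every neighborhood of $x$ contains a value of $X_n$ for infinitely many $n$, then $x$ is admissible.
\end{prop}

The second is a robust converse. A \emph{word} of length $m$ is an element $\alpha=(\alpha_0,\dots,\alpha_{m-1})$ of $\DD^m$. For $|z|\ge1$ and $|b|\le1$, define
\begin{gather*}
b_0=b,\qquad b_{j+1}=\frac1z\,\frac{b_j-\alpha_j}{1-\bar\alpha_jb_j},\\
L_\alpha(z,b)=\sum_{j<m}\log(1-\bar\alpha_jb_j),\qquad a(\alpha)=-\sum_{j<m}\log(1-|\alpha_j|^2).
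\end{gather*}
We say that $\alpha$ \emph{takes} $b$ to $b_m$ at $z$. By \eqref{rec}, if $\alpha$ occupies the positions $k,\dots,k+m-1$ of a configuration, then
\begin{equation}\label{incr}
L_{k+m}(z)-L_k(z)=L_\alpha(z,B_k(z)).
\end{equation}

\begin{prop}\label{block}
Let $\rho$ be a probability measure on $\TT$ and $2M(\rho)\le a<\infty$. Let $Z\subset\TT$ and $W\subset\{|z|>1\}$ be finite sets, and suppose that
\[
U^\rho(z)-a\le\xi(z)\le-U^\rho(z)\qquad(z\in Z).
\]
For every $\eps>0$ there are $m\ge1$ and $c>0$ with the following property. For every $b\in\TT^Z$, the set $G(b)$ of words $\alpha$ of length $m$ such that
\begin{align*}
|a(\alpha)-ma|&<\eps m,\\
|\Re L_\alpha(z,b(z))-m\xi(z)|&<\eps m\qquad(z\in Z),\\
|L_\alpha(z,b')-m\ell^\rho(z)|&<\eps m\qquad(z\in W,\ |b'|\le1/|z|)
\end{align*}
has Lebesgue measure at least $c$.
\end{prop}

Let $Q_n(O)=\E_n^0[\mathbf 1_{\{X_n\in O\}}\exp\langle\delta_n,L_n(1)\rangle]$ be the unnormalized law of $X_n$, and let $J=\cI_0-\langle\dd,w_1\rangle$. We shall prove that, for every $x\in\cX$,
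\begin{align}
\inf_{O\ni x}\ \limsup_n v_n^{-1}\log Q_n(O)&\le-J(x),\label{U}\\
\inf_{O\ni x}\ \liminf_n v_n^{-1}\log Q_n(O)&\ge-J(x),\label{L}
\end{align}
where $O$ runs over open sets. Together these bounds show that $J$ is lower semicontinuous. By compactness they give the large deviation bounds for $Q_n$ on all closed and all open sets. Applying these to $\cX$ itself, we get the LDP with good rate function $J-\min J$. The identity $-\min J=\Lambda_1(\dd)$ is proved in Section \ref{pfone}, using only the case $\delta=0$.

The link with the density \eqref{KN} is the exact formula
\begin{equation}\label{Sn}
S_n:=-\sum_{j\le n-2}r_j\log(1-|\alpha_j|^2)=v_n\int_0^1A_n(t)\,dt .
\end{equation}
Note also that $n=o(v_n)$.

\medskip
\noindent$\bullet$ \textsl{First step: the upper bound.}

Fix $\delta_*\in(0,1/2)$ with $\Re\delta_n\ge-\delta_*$ for all $n$, and fix $\lambda\in(0,1)$. Under $\PP_n^0$, the terms of $S_n$ are independent standard exponential variables. Given all the moduli $|\alpha_i|$ and $\alpha_0,\dots,\alpha_{j-1}$, the argument of $\gamma_j$ is uniform. Since $|1-re^{\ii\theta}|\ge|\sin\theta|$ and $2\delta_*<1$, successive conditioning gives
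\[
\E_n^0\big[e^{\lambda S_n}|\Phi_n(1)|^{-2\delta_*}\big]\le\big(C/(1-\lambda)\big)^n,
\]
with $C$ depending only on $\delta_*$. Therefore, with $\dd_n=(\delta_n+\delta_*)/(\beta_n'n)$,
\begin{equation}\label{cheb}
v_n^{-1}\log Q_n(O)\le o(1)+\sup_{X_n\in O}\Big(\langle\dd_n,w_1(X_n)\rangle-\lambda\int_0^1A_n\Big).
\end{equation}
We have $\dd_n\to\dd$ and $\Re\dd_n\ge0$. In particular $\langle\dd_n,w_1(X_n)\rangle$ is bounded above uniformly.

Let $x=(\nu,\varphi,A)$. If $A(t)=\infty$ for some $t<1$, use the neighborhoods $\{A(t)>N\}$, on which $\int A_n\ge(1-t)N$. If $A$ is finite but $x$ is not admissible, Proposition \ref{closed} gives a neighborhood with $Q_n(O)=0$ for large $n$.

Suppose now that $x$ is admissible. Since $A$ and $A_n$ are nondecreasing, lower Riemann sums show that, for any $c<\int A$, we have $\int A_n>c$ whenever $X_n$ lies in a suitable neighborhood of $x$. The map $V$ is continuous at the atomless measure $\nu(1)$, and $\varphi(1,1)$ is a coordinate of $x$. Shrinking $O$ in \eqref{cheb} and letting $\lambda\to1$ gives \eqref{U}.

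\medskip
\noindent$\bullet$ \textsl{Second step: regularization at the terminal time.}

Let $J(x)<\infty$ and $\eps>0$, and let $O$ be a neighborhood of $x$ defined by finitely many coordinates. For $N>0$ and $T<1$, define $\tilde x$ to be equal to $x$ on $[0,T]$ and affine in $t$ on $[T,1]$, with terminal values
\begin{gather*}
\tilde\nu(1)=\nu(T)+(1-T)\omega_0,\qquad\tilde A(1)=A(T)+N+\log2,\\
\tilde\varphi(1,z)=\min\big\{\varphi(T,z),\max(\varphi(1,z),-N)\big\}.
\end{gather*}
We have $U^{\omega_0}=0$ and $-N-\log2\le\tilde\varphi(1,z)-\varphi(T,z)\le0$. So $\tilde x$ is admissible, and \eqref{low} holds for it even at $t=1$. By \eqref{up},
\[
\varphi(1,z)-(1-T)\log2\le\tilde\varphi(1,z)\le\max(\varphi(1,z),-N).
\]
Also $\int\tilde A\le\int A+(1-T)(N+\log2)$, and $\tilde\nu(1)\to\nu(1)$ in total variation as $T\to1$. Taking first $N$ large and then $T$ close to $1$, we obtain $\tilde x\in O$ and $J(\tilde x)\le J(x)+\eps$.

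It is thus enough to prove \eqref{L} when $\varphi$ and $A$ are finite, and \eqref{low} holds, on all of $[0,1]$.

\medskip
\noindent$\bullet$ \textsl{Third step: the lower bound.}

Choose $0=t_0<\dots<t_p=1$, containing the times that occur in $O$, such that
\[
\sum_i\tau_iA(t_i)\le\int_0^1A+\eps,\qquad\tau_i=t_i-t_{i-1}.
\]
Let $Z$ consist of $1$ and the points of $\TT$ that occur in $O$. By (P1) and (P2) of the appendix, there are a finite set $W\subset\{|z|>1\}$ and $\eps'\in(0,\eps)$ with the following property for large $n$. Suppose that the quantities
\begin{equation}\label{list}
A_n(t_i),\qquad\varphi_n(t_i,z)\ \ (z\in Z),\qquad\ell^{\nu_n(t_i)}(z)\ \ (z\in W)
\end{equation}
are all within $2\eps'$ of their counterparts for $x$, where $A_n(1)$ means $A_n(1-)$. Then $X_n\in O$ and $|V(\nu_n(1))-V(\nu(1))|<\eps$.

Let $\rho_i$, $a_i$ and $\xi_i(z)$ be the increments of $\nu$, $A$ and $\varphi(\cdot,z)$ over $[t_{i-1},t_i]$, divided by $\tau_i$. By admissibility, Proposition \ref{block} applies to them with tolerance $\eps'$. It gives a length $m_i$ and sets $G_i(b)$, none of which depends on $n$. Cut the range of indices
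\[
\fl{nt_{i-1}}\le j<\min(\fl{nt_i},n-1)
\]
into consecutive blocks of length $m_i$ and fewer than $m_i$ leftover indices. Let $E_n$ be the set of configurations such that:
\begin{enumerate}
\item each block of the $i$-th range belongs to $G_i\big((B_k(z))_{z\in Z}\big)$, where $k$ is its first index;
\item $|\alpha_j|\le1/2$ for every leftover index $j$;
\item $|1-\bar\alpha_{n-1}B_{n-1}(z)|\ge1/|Z|$ for every $z\in Z$.
\end{enumerate}
The set $E_n$ is Borel, because the conditions defining $G_i(b)$ are open in $(b,\alpha)$. The function $B_k$ depends only on $\alpha_0,\dots,\alpha_{k-1}$, and (3) holds for a set of $\alpha_{n-1}$ of Haar measure at least $1/2$. By Fubini's theorem, $E_n$ has measure at least $e^{-Cn}$ for the product of the Lebesgue and Haar measures.

By \eqref{incr}, on $E_n$ the quantities \eqref{list} are within $\eps'+O(1/n)$ of their targets. Hence, for large $n$, on $E_n$ we have $X_n\in O$ and
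\[
|w_1(X_n)-w_1(x)|\le3\eps,\qquad S_n\le v_n\Big(\int_0^1A+3\eps\Big).
\]
For large $n$ we also have $\prod_{j\le n-2}r_j=(\beta_n')^{n-1}(n-1)!\ge1$, since $n\beta_n\to\infty$. The density of $\PP_n^0$ is therefore at least $\pi^{-n}e^{-S_n}$. We conclude that
\[
\liminf_n v_n^{-1}\log Q_n(O)\ge-J(x)-(3+6|\dd|)\eps,
\]
which proves \eqref{L}.\qed

\subsection{Proofs of Theorems \ref{one} and \ref{marg}}\label{pfone}

The map $x\mapsto(\varphi(t,1),V(\nu(t)))_{t\le T}$ is continuous at every admissible point, hence wherever the rate is finite. This is enough for the contraction principle, and it remains to identify the contracted rate functions. We begin with $\dd=0$.

\medskip
\noindent$\bullet$ \textsl{First step: $\cH_0$ is a lower bound.}

Let $\cI_0(x)<\infty$, and write $\varphi(t)=\varphi(t,1)$ and $\psi(t)=V(\nu(t))$. By admissibility, $\psi$ is Lipschitz and $\varphi(t)-t\log2$ is nonincreasing. By \eqref{L}, every neighborhood of $x$ contains values of $X_n$ for all large $n$. Apply \eqref{Hg} and Jensen's inequality to the $\gamma_j$ with $\fl{ns}\le j<\fl{nt}$, and pass to the limit. For $s<t<1$ this gives
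\[
A(t)-A(s)\ge(t-s)\,H\Big(\frac{\varphi(t)-\varphi(s)}{t-s},\frac{\psi(t)-\psi(s)}{t-s}\Big).
\]
Hence $A'\ge H(\varphi',\psi')$ almost everywhere. Since $H(\xi,\eta)\ge-\xi-\log2$, the function $A(t)+\varphi(t)+t\log2$ is nondecreasing, so $A(t)+\varphi(t)\ge\int_0^t(A'+\varphi')$. Therefore
\[
A(t)\ge A^*(t):=\int_0^tH(\varphi',\psi')-\phis(t),
\]
and $\cI_0(x)\ge\int_0^TA^*+(1-T)A^*(T)=\cH_0(T,\varphi,\psi)$. The term with $A^*(T)$ is absent when $T=1$.

\medskip
\noindent$\bullet$ \textsl{Second step: the bound is attained.}

Fix $\gamma\in\DD$, with $\log(1-\gamma)=\xi+\ii\eta$. Consider the configurations with $\gamma_j=\gamma$ for $j\le n-2$ and $\alpha_{n-1}=1$. For $|z|>1$, the ratios $u_k=B_k(z)/B_k(1)$ satisfy
\[
u_{k+1}=\frac1z\,\frac{1-\gamma}{1-\bar\gamma}\,\frac{u_k-\bar\gamma}{1-\gamma u_k},\qquad L_{k+1}(z)-L_k(z)=\log(1-\gamma u_k).
\]
This M\"obius map sends $\DD$ into a compact subset of $\DD$, so $u_k$ converges. By (P1), $\nu_n(t)\to t\rho_\gamma$ for some probability measure $\rho_\gamma$. The map $\gamma\mapsto\rho_\gamma$ is Borel, being a pointwise limit of continuous maps, and $\rho_0=\omega_0$. Proposition \ref{closed}, applied to a cluster point of the corresponding values of $X_n$, gives
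\begin{equation}\label{rhog}
\begin{gathered}
2M(\rho_\gamma)\le H(\xi,\eta),\qquad V(\rho_\gamma)=\eta,\\
U^{\rho_\gamma}(1)-H(\xi,\eta)\le\xi\le-U^{\rho_\gamma}(1).
\end{gathered}
\end{equation}

Now let $\cH_0(T,\varphi,\psi)<\infty$, and extend both paths by constants after $T$. Define $\gamma(t)\in\DD$ almost everywhere by $\log(1-\gamma(t))=\varphi'(t)+\ii\psi'(t)$, and set
\[
\nu(t)=\int_0^t\rho_{\gamma(s)}ds,\quad A=A^*,\quad\varphi(t,1)=\varphi(t),\quad\varphi(t,z)=-U^{\nu(t)}(z)\ \ (z\ne1).
\]
Integrating \eqref{rhog} gives \eqref{up} and \eqref{low} for $t<1$, and $V(\nu(t))=\psi(t)$. At $t=1$, \eqref{up} follows by monotone convergence from $\varphi(1)\le\varphi(1-)$. So this point is admissible, and its rate is $\cH_0(T,\varphi,\psi)$.

\medskip
\noindent$\bullet$ \textsl{Third step: the Legendre transform.}

The function $h_0(T,\cdot)$ is lower semicontinuous on $\RR^2$, and it is convex because $\cH_0$ is. It therefore equals its biconjugate. For paths with $\varphi(T)$ finite, $\langle\zeta,\varphi(T)+\ii\psi(T)\rangle-\cH_0(T,\varphi,\psi)$ equals
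\[
\int_0^T\big[\langle\zeta,\varphi'+\ii\psi'\rangle-(1-t)H(\varphi',\psi')\big]dt+\int_0^T\phis+(1-T+2\Re\zeta)\,\phis(T).
\]
If $2\Re\zeta<T-1$, a jump at $T$ makes this arbitrarily large. Otherwise $\phis=0$ is optimal, and we maximize the bracket pointwise. It is concave in $(\varphi',\psi')$. With $y=1-t$, its critical point is given by
\[
e^{\varphi'+\ii\psi'}=\frac{y+2\Re\zeta}{y+\bar\zeta},
\]
and its value there is $g(y+2\Re\zeta)+g(y)-2\Re\,g(y+\zeta)$. This maximizer $(\varphi',\psi')$ is integrable on $[0,T]$. Hence
\begin{equation}\label{leg}
\sup_{(\xi,\eta)\in\RR^2}\big\{\langle\zeta,\xi+\ii\eta\rangle-h_0(T,\xi,\eta)\big\}=\Lambda_T(\zeta)
\end{equation}
if $2\Re\zeta\ge T-1$, and the supremum is infinite otherwise. This proves both theorems for $\dd=0$.

By the second step of Section \ref{pfmain}, $\min J$ is the infimum of $J$ over points with $\varphi(1,1)$ finite. So \eqref{leg} gives $-\min J=\Lambda_1(\dd)$, which completes the proof of Theorem \ref{main}.

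\medskip
\noindent$\bullet$ \textsl{Fourth step: general $\dd$.}

Let $Y(x)$ be a function of the restriction of $x$ to $[0,T]$ which determines $w_T(x)$, and let $K_\dd$ be the contraction of $\cI_\dd$ under $Y$. We claim that
\begin{equation}\label{tilt}
K_\dd=K_0-\langle\dd,w_T\rangle+\Lambda_T(\dd).
\end{equation}
For $T=1$ this is immediate. For $T<1$ and admissible $x$, write
\[
J=\Big[\int_0^TA+(1-T)A(T)-\langle\dd,w_T\rangle\Big]+\Big[\int_T^1(A-A(T))-\langle\dd,w_1-w_T\rangle\Big].
\]
The constraints \eqref{up} and \eqref{low} are additive over adjacent intervals. The increments after $T$ can thus be chosen independently of the path on $[0,T]$. The infimum of the second bracket is then a finite constant, equal to $0$ when $\dd=0$. This gives \eqref{tilt} up to an additive constant, which is determined by $\min K_\dd=0$ and \eqref{leg}. Theorems \ref{one} and \ref{marg} follow.\qed

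\subsection{Comments on the statements}

\begin{rem}
The condition $n\beta_n\to\infty$ cannot be dropped. Take $\delta=0$ and suppose that $n\beta_n'\le C$ while $v_n\to\infty$. Then $A_n(1/2)$ dominates $(Cn)^{-1}$ times a sum of $\fl{n/2}$ independent standard exponential variables, so it does not tend to $0$. But $\cI_0(x)=0$ forces $A=0$.
\end{rem}

\begin{rem}
The topology of \cite{NNR} is generated by the integrals of the paths against finite measures. Theorem \ref{one} controls these integrals as well. Indeed, our paths have variation at most $\pi+2\log2-\varphi(T)$, so each integral is approximated by finite sums of point values, uniformly on $\{\varphi(T)\ge-N\}$.

We do not require right-continuity, because the paths $-\mathbf 1_{[t+1/k,T]}$ have bounded rate and converge to $-\mathbf 1_{(t,T]}$. We allow the value $-\infty$ because a downward jump at time $1$ costs nothing when $\Re\dd=0$.
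\end{rem}

\section{Growth rates of orthogonal polynomials}

For ergodic Verblunsky coefficients with density of zeros $\rho$ and $a=-\E\log(1-|\alpha_0|^2)$, the Thouless formula \cite[Section 10.5]{Simon} identifies $a/2-U^\rho$ as the Lyapunov exponent. The inequalities \eqref{up} and \eqref{low} say that orthonormal polynomials grow or decay at most at this rate. We first prove a finite version of this fact. We then show that there is no other constraint.

\subsection{Proof of Proposition \ref{closed}}

For $|z|>1$, let $C_z=-\log(1-1/|z|)$.

\begin{lem}\label{transfer}
For every word $\alpha$ of length $m$ there is a positive measure $\sigma_\alpha$ on $\TT$, of mass $m$, such that:
\begin{enumerate}
\item if $|z|>1$ and $|b|\le1/|z|$, then $|L_\alpha(z,b)-\ell^{\sigma_\alpha}(z)|\le C_z$;
\item if $z,b\in\TT$, then
\[
U^{\sigma_\alpha}(z)-a(\alpha)-\log2\le\Re L_\alpha(z,b)\le-U^{\sigma_\alpha}(z)+\log2 .
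\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $(p(z),q(z))$ be the first row of $T_{m-1}\cdots T_0$, where
\[
T_j=\begin{pmatrix}1&-\bar\alpha_j\\-\alpha_j/z&1/z\end{pmatrix},\qquad
T_j\begin{pmatrix}1\\b_j\end{pmatrix}=(1-\bar\alpha_jb_j)\begin{pmatrix}1\\b_{j+1}\end{pmatrix}.
\]
Then $\exp L_\alpha(z,b)=p(z)+q(z)b$. This does not vanish for $|b|\le1\le|z|$, so $|q|<|p|$ on $\{|z|\ge1\}$. Now $p$ is a polynomial in $1/z$ of degree at most $m$, with $p(\infty)=1$. Thus $p=\prod_{i=1}^m(1-w_i/z)$ with $w_i\in\DD$. Set $\sigma_\alpha=\sum_i\omega_{w_i}$. By continuity from $(z,b)=(\infty,0)$,
\[
L_\alpha(z,b)=\ell^{\sigma_\alpha}(z)+\log(1+bq/p),
\]
and (1) follows.

For $z\in\TT$ and $D=\operatorname{diag}(1,-1)$, we have $T_jDT_j^*=(1-|\alpha_j|^2)D$. Hence $|p|^2-|q|^2=e^{-a(\alpha)}$, and
\[
\frac{e^{-a(\alpha)}}{2|p|}\le|p|-|q|\le|p+qb|\le2|p| .
\]
Since $\log|p|=-U^{\sigma_\alpha}$ on $\TT$, this is (2).
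\end{proof}

Let $x$ be as in Proposition \ref{closed}, and fix $s<t$ and $z\in\TT$. The coordinates attached to the times $0,s,t$ and to the point $z$ range over a metrizable space. So, along a subsequence, there are configurations for which these coordinates of $X_n$ converge to those of $x$. In particular $x$ vanishes at time $0$, and $\nu(s)$ and $\nu(t)$ have masses $s$ and $t$.

Let $\alpha$ be the word formed by the $\alpha_j$ with $\fl{ns}\le j<\min(\fl{nt},n-1)$, and let $\sigma_n=\sigma_\alpha/n$. When $t=1$, the omitted coefficient $\alpha_{n-1}$ changes $L(z')$ by at most $C_{z'}$ for $|z'|>1$, and increases $\Re L(z)$ by at most $\log2$. By \eqref{incr} and Lemma \ref{transfer}(1),
\[
\ell^{\sigma_n}(z')\to\ell^{\nu(t)}(z')-\ell^{\nu(s)}(z')\qquad(|z'|>1).
\]
Every limit point of $\sigma_n$ therefore has the same Fourier coefficients as $\sigma=\nu(t)-\nu(s)$. So $\sigma_n\to\sigma$, and $\sigma$ is positive.

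By (P2), $\liminf U^{\sigma_n}(z)\ge U^\sigma(z)$. Divide the inequalities of Lemma \ref{transfer}(2) by $n$ and pass to the limit. The case $s=0$ shows that $\varphi(t,z)$ is finite for $t<1$, and the general case then gives \eqref{up} and \eqref{low}.\qed

\subsection{Proof of Proposition \ref{block}}

The first lemma prescribes the growth rates through the weights of a discrete measure.

\begin{lem}\label{nodes}
Let $\rho$ be a probability measure with a smooth positive density, and let $\kappa:\TT\to[0,\infty)$ vanish outside a finite set $Z$. Put $a=\sup_\TT(\kappa+2U^\rho)$. There are words $\alpha$ of length $m$ whose polynomials satisfy, as $m\to\infty$,
\begin{gather*}
\frac{a(\alpha)}m\to a,\qquad\frac{L_m(z)}m\to\ell^\rho(z)\quad(|z|>1),\\
\frac{\log|\Phi_m(z)|}m\to\kappa(z)+U^\rho(z)-a\quad(z\in Z).
\end{gather*}
If $\kappa=0$, they also satisfy $-m^{-2}\sum_{k\le m}\log\|\Phi_k\|^2\to\cE(\rho)$.
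\end{lem}

\begin{proof}
Take $m+1$ points that cut $\TT$ into arcs of equal $\rho$-measure. For each $z\in Z$, move the nearest point to $z$. For large $m$, the resulting points $x_0,\dots,x_m$ are at mutual distances at least $c/m$, and their empirical measure tends to $\rho$. With $P(z)=\prod_j(z-x_j)$, we have
\begin{equation}\label{Pp}
\max_j\big|m^{-1}\log|P'(x_j)|+U^\rho(x_j)\big|\to0 .
\end{equation}
Indeed, if $\log|x-y|$ is replaced by the continuous kernel $\log\max(|x-y|,r)$, the convergence is uniform. By the spacing of the points and the boundedness of the density, this replacement changes the sums and the integrals by $O(r|\log r|)+o(1)$, uniformly in $j$.

Give $x_j$ a probability $\pi_j$ proportional to $e^{-m\kappa(x_j)}$, so that $\log\pi_j=-m\kappa(x_j)+O(\log m)$. Let $\alpha$ consist of the first $m$ Verblunsky coefficients of this measure. Then $\Phi_{m+1}=P$, so $|L_{m+1}(z)-L_m(z)|\le C_z$ for $|z|>1$. This gives the limit of $L_m/m$.

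The polynomial $P(z)/(z-x_j)$ is monic of degree $m$. Taking its scalar product with $\Phi_m$ gives $\pi_j\overline{\Phi_m(x_j)}P'(x_j)=\|\Phi_m\|^2$. Hence
\[
|\Phi_m(x_j)|=\frac{\|\Phi_m\|^2}{\pi_j|P'(x_j)|},\qquad e^{a(\alpha)}=\frac1{\|\Phi_m\|^2}=\sum_j\frac1{\pi_j|P'(x_j)|^2}.
\]
The function $U^\rho$ is continuous and the points become dense, so \eqref{Pp} yields the two other limits.

Finally, $\prod_{k\le m}\|\Phi_k\|^2$ is the Gram determinant of $1,z,\dots,z^m$, which equals $\prod_j\pi_j|P'(x_j)|$. The last assertion follows from \eqref{Pp}.
\end{proof}

These words start from the phases $B_0(z)=1/z$. The second lemma resets arbitrary phases to these values at a bounded cost.

\begin{lem}\label{steer}
For every finite $Z\subset\TT$ there are $K\ge1$ and $R<1$ with the following property. For every $b\in\TT^Z$, some word of length $K$, with letters of modulus at most $R$, takes $b(z)$ to $1/z$ at every $z\in Z$.
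\end{lem}

\begin{proof}
We first go in the opposite direction. For $\theta\in[0,\pi]^Z$ and an integer $N$, let $u$ be the polynomial in $1/z$ of degree at most $|Z|$ such that $u(\infty)=0$ and $u(z)=e^{\ii\theta_z/N}-1$ on $Z$. Fix $N$ so large that $|u|\le1/2$ on $\{|z|\ge1\}$ for all $\theta$. With $k=N|Z|$, the polynomial $\Phi=z^k(1+u)^N$ is monic of degree $k$ and has all its zeros in $\DD$.

By the inverse Szeg\H{o} recursion \cite[Chapter 1]{Simon}, $\Phi$ is the polynomial $\Phi_k$ of a unique word, which depends continuously on $\theta$. By compactness, the letters of these words are bounded by some $R<1$. At $z\in Z$, the word takes $1/z$ to
\[
\frac{\Phi^*(z)}{z\Phi(z)}=z^{-k-1}e^{-2\ii\theta_z},
\]
and these values can be prescribed arbitrarily in $\TT^Z$. The letter $0$ takes $1$ to $1/z$. So words of length $K=k+1$ take the constant $1$ to any element of $\TT^Z$.

We now reverse time. For $z\in\TT$, direct computation shows that the letter $\alpha$ takes $b$ to $b'$ if and only if the letter $-\bar\alpha$ takes $\overline{zb'}$ to $\overline{zb}$. Choose a word that takes $1$ to $\overline{zb(z)}$ at every $z\in Z$. Reverse its order and replace each letter $\alpha$ by $-\bar\alpha$. The new word takes $b(z)$ to $1/z$.
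\end{proof}

We can now prove Proposition \ref{block}. Add to $Z$ a new point $z_0$, with $\xi(z_0)=-U^\rho(z_0)$. On $Z$, write
\[
\xi=U^\rho-a+\theta\,(a-2U^\rho),\qquad0\le\theta\le1,\quad\theta(z_0)=1 .
\]
Replace $\rho$ by the regularization $\rho^r$ of (P3), keeping $a$ and $\theta$ fixed. The inequality $2M(\rho)\le a$ is preserved. As $r\to1$, the values of $\xi$ on $Z$ and of $\ell^\rho$ on $W$ change arbitrarily little. We may thus assume that $\rho$ has a smooth positive density.

Apply Lemma \ref{nodes} with $\kappa=\theta(a-2U^\rho)$ on $Z$. Then $\sup(\kappa+2U^\rho)=a$, the supremum being attained at $z_0$. We obtain words $\alpha'$ of length $m'$ such that, up to errors $o(m')$,
\[
a(\alpha')=m'a,\qquad\Re L_{\alpha'}(z,1/z)=m'\xi(z)\ \text{ on }Z,\qquad L_{\alpha'}(z,1/z)=m'\ell^\rho(z)\ \text{ on }W .
\]
By Lemma \ref{transfer}(1), the last relation remains true when $1/z$ is replaced by any $b'$ with $|b'|\le1/|z|$.

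Given $b\in\TT^Z$, put the word of Lemma \ref{steer} in front of $\alpha'$. This prefix contributes $O(1)$ to each quantity, uniformly in $b$ and $m'$. So, for a fixed large $m=K+m'$, the concatenated word satisfies the required inequalities with $\eps/2$ in place of $\eps$. As $b$ varies, these words stay in a compact subset of $\DD^m$. By uniform continuity, $G(b)$ contains a polydisc whose radius does not depend on $b$.\qed

\section{Connection with the spectral method}

For $\dd=0$, Hiai and Petz \cite{HP} found the rate function $\cE$ for the empirical spectral distribution of a Haar unitary matrix. For the circular Jacobi ensemble, the rate function is, by \cite{BNR},
\[
I_\dd(\mu)=\cE(\mu)-\langle\dd,\ell^\mu(1)\rangle+\Lambda_1(\dd).
\]
The next theorem extends this to all degrees, and includes the values of the polynomial.

\begin{thm}\label{spec}
Assume \eqref{hyp}.
\begin{enumerate}
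\item The flow $\nu_n$ satisfies the LDP in $\cM^{[0,1]}$. The good rate function is
\[
2\int_0^1(1-t)M(\rho_t)\,dt-\langle\dd,\ell^{\nu(1)}(1)\rangle+\Lambda_1(\dd)
\]
if $\nu(t)=\int_0^t\rho_s\,ds$ for a measurable family of probability measures $\rho_s$, and $+\infty$ otherwise.
\item For $0<T\le1$, the pair $(\nu_n(T),\varphi_n(T,\cdot))$ satisfies the LDP in $\cM\times[-\infty,\log2]^\TT$. The good rate function at $(\sigma,f)$ is
\[
\cE(\sigma)+(1-T)\sup_\TT(U^\sigma-f)-\langle\dd,f(1)+\ii V(\sigma)\rangle+\Lambda_T(\dd)
\]
if $\sigma$ has mass $T$ and $f\le-U^\sigma$ everywhere, and $+\infty$ otherwise. The second term is omitted when $T=1$.
\end{enumerate}
\end{thm}

Its case $T=1$ leads to the formula conjectured in \cite[Section 4]{NNR}.

\begin{thm}\label{conj}
For every $\dd$ with $\Re\dd\ge0$ and every $(\xi,\eta)\in\RR^2$,
\[
h_\dd(1,\xi,\eta)=\inf\Big\{I_\dd(\mu):\ \mu(\TT)=1,\ \int_\TT\log(1-x)\,d\mu(x)=\xi+\ii\eta\Big\}.
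\]
\end{thm}

\noindent\textsl{Proof of Theorem \ref{conj} given Theorem \ref{spec}.}
On both sides, the dependence on $\dd$ is the additive term $\Lambda_1(\dd)-\langle\dd,\xi+\ii\eta\rangle$. So we may take $\dd=0$. Contracting Theorem \ref{spec}(2) gives
\[
h_0(1,\xi,\eta)=\inf\{\cE(\mu):\ \mu(\TT)=1,\ -U^\mu(1)\ge\xi,\ V(\mu)=\eta\}.
\]
We must show that the inequality in the constraint can be replaced by an equality.

Let $\cE(\mu)<\infty$, $V(\mu)=\eta$ and $u:=-U^\mu(1)>\xi$. Since $\mu$ has no atom, $|\eta|<\pi/2$. For $\eps\in(0,1)$, define
\[
\xi_\eps=\frac{\xi-(1-\eps)u}{\eps},\qquad\gamma=1-e^{\xi_\eps+\ii\eta},\qquad\mu_\eps=(1-\eps)\mu+\eps\,\omega_\gamma .
\]
As $\eps\to0$ we have $\xi_\eps\to-\infty$, so $\gamma\in\DD$ for small $\eps$. By construction, $\ell^{\mu_\eps}(1)=\xi+\ii\eta$. By (P4) and \eqref{Hg}, $\cE(\omega_\gamma)=H(\xi_\eps,\eta)=O(1/\eps)$, and
\[
\cE(\mu_\eps)^{1/2}\le(1-\eps)\cE(\mu)^{1/2}+\eps\,\cE(\omega_\gamma)^{1/2}=\cE(\mu)^{1/2}+O(\sqrt\eps).
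\]
The two infima are therefore equal.\qed

\medskip
\noindent\textsl{Proof of Theorem \ref{spec}.}
Both statements are contractions of Theorem \ref{main}, and we identify the rate functions.

(1) Let $x$ be admissible. By disintegration, $\nu(t)=\int_0^t\rho_s\,ds$ for some probability measures $\rho_s$. For almost every $t$, $(\nu(t+h)-\nu(t))/h\to\rho_t$ weakly as $h\downarrow0$. From \eqref{AM} and (P2) we get $A'(t)\ge2M(\rho_t)$ almost everywhere. Together with \eqref{up}, this gives
\[
A(t)\ge2\int_0^tM(\rho_s)\,ds,\qquad\varphi(t,z)\le-U^{\nu(t)}(z).
\]
When $\int(1-t)M(\rho_t)\,dt<\infty$, taking equality in both defines an admissible point. Since $\Re\dd\ge0$, this point is optimal.

(2) By \eqref{tilt} we may take $\dd=0$. Let $x$ be admissible, with $\nu(T)=\sigma$ and $\varphi(T,\cdot)=f$. Then $f\le-U^\sigma$ by \eqref{up}. If $T<1$, \eqref{low} gives
\begin{equation}\label{Delta}
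A(T)\ge\Delta:=\sup_\TT(U^\sigma-f)\ge2M(\sigma).
\end{equation}
The logarithmic kernel is symmetric and bounded below, so Fubini's theorem and \eqref{AM} give
\begin{equation}\label{BR}
\cE(\sigma)=2\int_0^T\Big(\int U^{\nu(t)}d\rho_t\Big)dt\le\int_0^TA(t)\,dt .
\end{equation}
Hence $\cI_0(x)\ge\cE(\sigma)+(1-T)\Delta$.

For the converse, let $k(\sigma)=\min\{\cI_0(x):\nu(T)=\sigma\}$, which is a lower semicontinuous function. We claim that, for $\sigma$ of mass $T$,
\begin{equation}\label{k}
k(\sigma)\le\cE(\sigma)+2(1-T)M(\sigma).
\end{equation}
By (P3), it suffices to treat $\sigma=T\rho$ where $\rho$ has a smooth positive density. Take the word of Lemma \ref{nodes} with $\kappa=0$ and $m=\min(\fl{nT},n-1)$. Complete it to a configuration by zeros and by $\alpha_{n-1}=1$. Then $\nu_n(T)\to\sigma$, the functions $A_n$ are uniformly bounded, and
\[
\int_0^1A_n\to T^2\cE(\rho)+2T(1-T)M(\rho)=\cE(\sigma)+2(1-T)M(\sigma).
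\]
Any cluster point $x$ of these values of $X_n$ is admissible, by Proposition \ref{closed}. Lower Riemann sums show that $\cI_0(x)\le\lim\int A_n$, and \eqref{k} follows.

Now let $(\sigma,f)$ be such that the announced rate is finite, and let $(\nu,\varphi,A)$ attain $k(\sigma)$. Comparing \eqref{k} with \eqref{Delta} and \eqref{BR}, we find $\int_0^TA=\cE(\sigma)$, and also $A(T)=2M(\sigma)$ if $T<1$.

If $T=1$, replace $\varphi$ by $-U^{\nu(t)}$ for $t<1$ and by $f$ at $t=1$. The resulting point is admissible and has rate $\cE(\sigma)$.

If $T<1$, let $\tilde A=A$ on $[0,T)$ and $\tilde A(T)=\Delta\ge A(T)$. For $t\le T$, put
\[
\tilde\varphi(t,z)=-U^{\nu(t)}(z)-\theta(z)\big(\tilde A(t)-2U^{\nu(t)}(z)\big).
\]
Since $0\le-U^\sigma-f\le\Delta-2U^\sigma$, we can choose $\theta(z)\in[0,1]$ so that $\tilde\varphi(T,z)=f(z)$. By \eqref{AM}, the term in parentheses is nondecreasing in $t$, so \eqref{up} and \eqref{low} hold on $[0,T]$. After time $T$, keep $\tilde A$ and $\tilde\varphi$ constant and let $\nu$ grow by $\omega_0\,dt$. This point is admissible and has rate $\cE(\sigma)+(1-T)\Delta$.\qed

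\begin{rem}
Equality in \eqref{BR} requires $U^{\rho_s}$ to be maximal $\rho_t$-almost everywhere, for almost all $s<t$. This is the pattern of the Buyarov--Rakhmanov decomposition \cite{BR} of a measure into equilibrium measures of nested sets, although the proof above does not use their theorem. Integrals of the type $\int\rho_s\,ds$ are also familiar as zero distributions for slowly varying recurrence coefficients \cite{KVA}. The supremum of a potential appears in the rate function of Zeitouni and Zelditch \cite{ZZ} for zeros of Gaussian polynomials.
\end{rem}

\section{Appendix}

We collect the standard properties of logarithmic potentials on $\TT$ used above; see \cite{ST}. Write $\hat\sigma(k)=\int x^k\,d\sigma(x)$.

\smallskip
\noindent(P1) For $|z|>1$, we have $\ell^\sigma(z)=-\sum_{k\ge1}\hat\sigma(k)/(kz^k)$. The total mass and the maps $\sigma\mapsto\ell^\sigma(z)$, $|z|>1$, are thus continuous and separate the points of the compact space $\cM$. They therefore generate its topology.

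\smallskip
\noindent(P2) The kernel $-\log|z-x|$ is lower semicontinuous and at least $-\log2$. Hence $U^\sigma(z)$, $M(\sigma)$ and $\cE(\sigma)$ are lower semicontinuous in $\sigma$. Since $U^\sigma$ has mean zero, $M(\sigma)\ge0$. The function $\arg(1-x)$ is bounded and is continuous except at $x=1$, so $V$ is continuous at every measure with no atom at $1$.

\smallskip
\noindent(P3) For $\sigma\ne0$ and $0<r<1$, the Poisson regularization $\sigma^r=\int\omega_{rx}\,d\sigma(x)$ has a smooth positive density. It is an average of rotations of $\sigma$, so $M(\sigma^r)\le M(\sigma)$ and $\cE(\sigma^r)\le\cE(\sigma)$. As $r\to1$, $\sigma^r\to\sigma$ weakly and $U^{\sigma^r}(z)\to U^\sigma(z)$ for every $z\in\TT$. The last limit follows from (P2) and from the inequality $|z-rx|^2\ge r|z-x|^2$ for $x,z\in\TT$.

\smallskip
\noindent(P4) We have $\cE(\sigma)=\sum_{k\ge1}|\hat\sigma(k)|^2/k$. In particular $\cE^{1/2}$ satisfies the triangle inequality, and $\cE(\omega_\gamma)=-\log(1-|\gamma|^2)$ for $\gamma\in\DD$.

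\end{document}
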